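\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rank}{rank}
\newcommand{\e}{{\rm e}}
\newcommand{\ep}{\epsilon}
\newcommand{\epc}{{\check\epsilon}}
\newcommand{\fc}{{\check f}}
\newcommand{\dv}{\underline{\dim}\,}
\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbb}
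\newcommand{\m}{\mathfrak m}
\newcommand{\K}{\mathsf K}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{On the Duality Pairing of QP Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16G20; Secondary 13F60}
\keywords{Duality Pairing, Tropical $F$-polynomial, General Presentation, Quiver with Potential, Saturation}

\begin{abstract}
We prove the Fock--Goncharov duality pairing conjecture for generic bases, as formulated by Fei, for every Jacobi-finite quiver with potential. No reddening sequence, reachability or nondegeneracy is assumed. We deduce it by showing that the Newton polytope of a general representation scales with its weight. We also prove Schofield's formula for all rigid representations of an arbitrary quiver with potential, and the saturation conjecture when one of the two weights is not wild.
\end{abstract}
\maketitle

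\section{Introduction}

For a quiver without oriented cycles, Schofield \cite[Theorem 5.4]{S} computed the generic dimension of $\Ext^1$ in two ways:
\[
\operatorname{ext}(\alpha,\beta)=\max_{\beta\twoheadrightarrow\beta'}\{-\langle\alpha,\beta'\rangle\}
=\max_{\alpha'\hookrightarrow\alpha}\{-\langle\alpha',\beta\rangle\}.
\]
One maximum is homogeneous in $\alpha$ and the other in $\beta$. This is the source of the saturation theorem of Derksen and Weyman \cite{DW}.

Fei \cite{Ft} extended both maxima to algebras with relations, using the general presentations of \cite{DF} and the {\em tropical $F$-polynomials}
\[
f_N(\delta)=\max_{L\hookrightarrow N}\delta(\dv L),\qquad \fc_M(\epc)=\max_{M\twoheadrightarrow G}\epc(\dv G).
\]
We write $\fc_\delta$ for $\fc_M$ when $M$ is the cokernel of a general projective presentation of weight $\delta$, and $f_\epc$ for $f_N$ when $N$ is the kernel of a general injective presentation of weight $\epc$. For the Jacobian algebra of a nondegenerate Jacobi-finite quiver with potential (QP), he conjectured that
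\begin{equation}\label{eq:duality}
f_\epc(\delta)=\fc_\delta(\epc)\quad\text{for all }\delta,\epc\in\mb Z^{Q_0}.
\end{equation}
This identity implies the duality pairing conjecture of Fock and Goncharov \cite{FG} for the generic bases of the corresponding cluster algebra, and is equivalent to it when the exchange matrix has full rank; see \cite[Section 6]{Ft} and \cite[Appendix]{Fr}. His saturation conjecture is equivalent to the stronger assertion that both sides equal $\hom(\delta,\epc)$. These two conjectures motivated the study of general ranks in \cite{Fr}.

The identity \eqref{eq:duality} was proved in \cite{Ft} for mutation-acyclic quivers, and for pairs in which one weight is negative reachable. It was extended in \cite[Appendix]{Fr} to pairs for which suitable $\Hom$- or ${\rm E}$-spaces can be made to vanish by mutations. For cluster monomials see also \cite{CFM}. The parallel statement for theta functions is the reciprocity theorem of Cheung, Magee, Mandel and Muller \cite{CMMM}. It does not by itself give \eqref{eq:duality}, since theta functions and generic characters differ in general. Our first result settles the conjecture.

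\begin{theorem}[Theorem \ref{T:duality}]\label{intro:duality}
The identity \eqref{eq:duality} holds for every Jacobi-finite QP.
\end{theorem}

The potential may be degenerate, and the quiver may have loops and $2$-cycles. In particular no reddening sequence is required. Theorem \ref{intro:duality} follows quickly from a statement about a single weight. Let $\mathsf N(\delta)$ be the convex hull of the dimension vectors of the subrepresentations of a general representation of weight $\delta$.

\begin{theorem}[Theorem \ref{T:homog}]\label{intro:homog}
For every Jacobi-finite QP we have $\mathsf N(n\delta)=n\,\mathsf N(\delta)$ for all $\delta$ and all $n\geq1$.
\end{theorem}

For an arbitrary finite-dimensional algebra, even the dimension of the general cokernel need not scale with the weight; see \cite{AI,BS} for questions of this kind. The main step toward Theorem \ref{intro:homog} is the following version of Schofield's formula, for which the Jacobian algebra may be infinite-dimensional.

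\begin{theorem}[Theorem \ref{T:rigid}]\label{intro:rigid}
Let $N$ be a finite-dimensional $\check{\rm E}$-rigid representation of any QP. Then $\hom(\delta,N)=f_N(\delta)$ for all $\delta$.
\end{theorem}

For negative reachable $N$ this is proved in \cite{Ft} by mutating $N$ to zero. That method does not cover even the injective representations, which are not reachable for the Markov quiver \cite[Example 4.3]{P}.

Recall that a weight $\delta$ is {\em wild} if $\e(\delta,\delta)>0$. We obtain the saturation conjecture for every pair in which at least one weight is not wild (Corollary \ref{C:saturation}). We do not prove it for two wild weights. For those we identify the two sides of \eqref{eq:duality} with $\hom(c\delta,\epc)/c$ only when $c$ is sufficiently divisible.

Our proofs use no mutations. Let $B$ be the skew-symmetric matrix of the quiver. A stability parameter selects a quotient, of dimension $v$ say, of a general representation of weight $\delta$. Removing this quotient from the presentation leaves a three-term complex of weight $\delta+vB$, and a Chern class argument shows that this vector determines $\delta$. By deforming $n$ copies of the complex we obtain an injection $\Phi:\mb Z^{Q_0}\to\mb Z^{Q_0}$, which records the failure of homogeneity. If Theorem \ref{intro:rigid} has only finitely many exceptions $\delta$, then $\Phi$ is a finite permutation. A count at each wall then shows that there are no exceptions at all. Finally, infinitely many exceptions would produce a smaller counterexample over another QP. That QP need not be Jacobi-finite, so the generality of Theorem \ref{intro:rigid} is needed for the induction.

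\subsection{Organization}
Section \ref{S:review} collects background on QPs, general presentations and stability. In Section \ref{S:trunc} we introduce truncations and prove that a general truncation remembers its weight (Proposition \ref{P:injective}). In Section \ref{S:compare} we construct $\Phi$ and prove homogeneity under a finiteness assumption (Proposition \ref{P:homog}). In Section \ref{S:rigid} we remove that assumption. Section \ref{S:main} contains the main results and two examples.

\subsection{About Notations}
The field $k$ is algebraically closed of characteristic zero. Vectors are rows, and $\one=(1,\dots,1)$. Inequalities between vectors, strict or not, are required in every coordinate. We abbreviate $\ep(\dv G)$ to $\ep(G)$ and $M^{\oplus n}$ to $nM$. The $k$-dual of $M$ is $M^*$, and $\hom$ means $\dim\Hom$. The entry $B(u,w)$ is the number of arrows $u\to w$ minus the number of arrows $w\to u$.

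\section{A Review on Presentations and Stability}\label{S:review}

\subsection{Quivers with Potentials}
Let $Q$ be any finite quiver, and let $\mc S$ be a possibly infinite linear combination of cycles of length at least two. Let $J$ be the completed Jacobian algebra \cite{DWZ} and $\m$ its radical. A {\em module} is a finitely generated right $J$-module. A {\em representation} is a finite-dimensional module, and is therefore killed by a power of $\m$. By a {\em quotient} of a module we mean a quotient that is a representation. Left modules are the modules of the opposite QP, so all statements apply to them as well.

A {\em complex} $Z$ is a bounded complex of finitely generated projective modules, with differentials $d_i:Z_i\to Z_{i-1}$. Its {\em weight} $[Z]\in\mb Z^{Q_0}$ is the class $\sum(-1)^i[Z_i]$ in the basis of indecomposable projectives $P_u$. We put $Z^\vee=\Hom_J(Z,J)$, reindexed to begin in degree zero. The cohomology of $\Hom_J(Z,G)$ is denoted by $H^i(Z,G)$. For a representation $G$ its Euler characteristic is $[Z](G)$.

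The potential defines a self-dual complex of projective $J$-bimodules \cite{G,Bo}. Tensoring it with a representation $F$ gives
\[
\K(F):\quad \bigoplus_u F_u\otimes P_u\to\bigoplus_a F_{h(a)}\otimes P_{t(a)}\to\bigoplus_a F_{t(a)}\otimes P_{h(a)}\to\bigoplus_u F_u\otimes P_u
\]
in degrees $3,2,1,0$. Its last three terms are the start of the usual resolution of $F$ given by the arrows and the relations $\partial_a\mc S$. Thus
\begin{equation}\label{eq:koszul}
H_0\K(F)=F,\qquad H_1\K(F)=0,\qquad \K(F)^\vee\cong\K(F^*),\qquad [\K(F)]=-(\dv F)B.
\end{equation}
We do not assume exactness in degrees $2$ and $3$. For representations $F$ and $G$, exactness in degree one and self-duality give
\begin{equation}\label{eq:CY}
H^1(\K(F),G)=\Ext^1_J(F,G),\qquad H^2(\K(F),G)\cong\Ext^1_J(G,F)^*.
\end{equation}

\subsection{General Presentations}
A {\em presentation} is a complex $X=(X_1\to X_0)$. For a representation $N$, let $\hom(\delta,N)$ and $\e(\delta,N)$ be the least dimensions of $H^0(X,N)$ and $H^1(X,N)$ among presentations of weight $\delta$. They are subadditive in $\delta$, and their difference is $\delta(N)$. Let $D(\delta)$ be the set of vectors $\alpha$ such that the cokernel of {\em every} presentation of weight $\delta$ has a quotient of dimension $\alpha$. For a real vector $\ep$ we set
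\[
\fc_\delta(\ep)=\sup_{\alpha\in D(\delta)}\ep(\alpha).
\]

A question about representations of bounded dimension only involves $J/\m^L$ for some $L$, and the word ``general'' refers to presentations over this algebra for large $L$. For any $X_0,X_1$, a general map $X_1\to X_0$ is homotopy equivalent to a general presentation whose terms have no common summand \cite{IOTW,DF}. Also, having a quotient of a given dimension is a closed condition, because quiver Grassmannians are projective. So the minima above are attained by general presentations with any prescribed terms. Likewise, up to any given bound on the dimension, the quotients of a general cokernel have exactly the dimension vectors in $D(\delta)$. For a Jacobi-finite QP we recover the function $\fc_\delta$ of the introduction.

\begin{theorem}[{\cite[Theorem 3.6]{Ft}}]\label{T:Fei}
For every representation $N$ and every weight $\delta$ we have $f_N(\delta)\leq\hom(\delta,N)$. For all sufficiently divisible $c$,
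\[
\hom(c\delta,N)=c\,f_N(\delta)\quad\text{and}\quad \e(c\delta,N)=c\,\fc_N(-\delta).
\]
\end{theorem}

\subsection{Extremal Quotients}
A real vector $\ep$ gives two {\em directions} $\ep^+$ and $\ep^-$, to which we attach the following classes.
\begin{align*}
\mc F_{\ep^+}&=\{\text{representations whose subrepresentations all have }\ep\geq0\},\\
\mc T_{\ep^+}&=\{\text{modules whose nonzero quotients all have }\ep<0\},\\
\mc F_{\ep^-}&=\{\text{representations whose nonzero subrepresentations all have }\ep>0\},\\
\mc T_{\ep^-}&=\{\text{modules whose quotients all have }\ep\leq0\}.
\end{align*}
Clearly $\Hom_J(\mc T_\theta,\mc F_\theta)=0$ for $\theta=\ep^\pm$. The intersection $\mc W_\ep=\mc F_{\ep^+}\cap\mc T_{\ep^-}$ is an abelian category of semistable representations \cite{K}. We will twice use the following immediate fact.
\begin{equation}\label{eq:kernel}
\text{If $M\in\mc T_{\ep^-}$ maps onto $G$ and $\ep(G)=0$, then the kernel lies in $\mc T_{\ep^-}$.}
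\end{equation}

We call $\ep$ {\em bounded} if, for each $g$, the representations $G$ with $g$ generators and $\ep(G)\geq0$ have bounded dimension. Suppose that $\ep$ is bounded or that $M$ is finite-dimensional. The quotients of $M$ on which $\ep$ attains its maximum $\fc_M(\ep)$ will be called {\em maximizers}. Their kernels are closed under sums and intersections. So there are a largest maximizer $F_{\ep^+}(M)$ and a smallest one $F_{\ep^-}(M)$, and each is the only quotient of $M$ with its dimension vector. Equivalently, $F_\theta(M)$ is the unique quotient that lies in $\mc F_\theta$ and has kernel in $\mc T_\theta$; see \cite[Section 3]{BKT}. We put
\[
W_\ep(M)=\ker\big(F_{\ep^+}(M)\to F_{\ep^-}(M)\big)\in\mc W_\ep.
\]

Let $\ep$ be bounded, let $\theta=\ep^\pm$, and let $M$ be a general cokernel of weight $\delta$. We define
\[
v_\theta(\delta)=\dv F_\theta(M),\qquad w_\ep(\delta)=v_{\ep^+}(\delta)-v_{\ep^-}(\delta),\qquad m_\theta(\delta)=\delta+v_\theta(\delta)B.
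\]

\begin{remark}\label{r:between}
Let $M$ be the cokernel of any presentation of weight $\delta$. Then $\dv F_\theta(M)=v_\theta(\delta)$ if and only if $\dv F_\theta(M)\in D(\delta)$. In that case the quotients of $M$ of dimensions $v_{\ep^-}(\delta)$ and $v_{\ep^+}(\delta)$ are maximizers, so they lie between $F_{\ep^-}(M)$ and $F_{\ep^+}(M)$.
\end{remark}

\begin{remark}\label{r:line}
Let $\lambda>0$ and $\ep_t=\ep-t\lambda$ for $t\geq0$. For fixed $\delta$, the function $t\mapsto\fc_\delta(\ep_t)$ is a maximum of finitely many affine functions. Between its break points the vectors $v_{\ep_t^\pm}(\delta)$ are equal and constant, and they vanish for $t\gg0$. At a break point, $v_{\ep_t^-}(\delta)$ is the value for slightly larger $t$, and $v_{\ep_t^+}(\delta)$ is the value for slightly smaller $t$.
\end{remark}

\subsection{Rigid Representations}
We call a representation $N$ {\em rigid} if $\Ext^1_J(G,N)=0$ for every subrepresentation $G$ of every $hN$. Let $Y$ be the minimal presentation of $N^*$. Its weight $\nu$ is the {\em coweight} of $N$. By \cite[Proposition 5.8]{AS}, applied modulo a large power of $\m$, rigidity is equivalent to $H^1(Y,N^*)=0$. This is the $\check{\rm E}$-rigidity of \cite{Ft}.

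Let $N$ be rigid. We have $\hom(G,N)=\nu(G)+\dim H^1(Y,G^*)$, and the last term vanishes when $G\subseteq hN$. Taking for $G$ the image of the universal map $M\to hN$, we find
\begin{equation}\label{eq:rigidhom}
\hom(M,N)=\fc_M(\nu)\ \text{ for every module $M$},\qquad \hom(\delta,N)=\fc_\delta(\nu).
\end{equation}
Moreover $\nu(G)\leq g\dim N$ if $G$ has $g$ generators. Hence every $\ep<\nu$ is bounded.

\section{Truncations of Presentations}\label{S:trunc}

\subsection{Three-term Complexes}
For $Z=(Z_2\xrightarrow{d_2}Z_1\xrightarrow{d_1}Z_0)$ we put $H(Z)=\coker d_1$. When $H(Z^\vee)=\coker d_2^\vee$ is finite-dimensional, we put $F(Z)=H(Z^\vee)^*$. Then for every module $G$,
\begin{equation}\label{eq:H2}
H^2(Z,G)=G\otimes_JH(Z^\vee)\cong\Hom_J(G,F(Z))^*.
\end{equation}
Similarly, $H^2(Z^\vee,G^*)\cong\Hom_J(H(Z),G)^*$ for every representation $G$.

\begin{lemma}\label{L:triangle}
Suppose we are given either
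\begin{enumerate}
\item a presentation $X$ and a quotient $F$ of $\coker X$, or
\item a three-term complex $Z$ with $H(Z^\vee)$ finite-dimensional.
\end{enumerate}
Then the data extend to a triangle $Z\to X\to\K(F)\to Z[1]$ in the homotopy category, where $X$ is a presentation, $Z$ has three terms, $F(Z)\cong F$, and
\[
0\to H(Z)\to\coker X\to F\to0
\]
is exact. Moreover $[Z]=[X]+(\dv F)B$.
\end{lemma}
\begin{proof}
(1). Lift the quotient map to a chain map $X\to\K(F)$. Its shifted cone has the terms $X_i\oplus\K(F)_{i+1}$ for $-1\leq i\leq2$. It has no homology in degree $-1$, so that term splits off and leaves a three-term complex $Z$. The only nonzero component of $d_2$ is the third differential of $\K(F)$. By \eqref{eq:koszul}, $H(Z^\vee)\cong F^*$.

(2). Put $F=F(Z)$. Since $H_1\K(F^*)=0$, the identity of $F^*$ lifts to a chain map $Z^\vee\to\K(F^*)$. Its cone lives in degrees $0,\dots,3$ and has no homology in degrees $0$ and $1$. It is therefore homotopy equivalent to a complex in degrees $2$ and $3$. Dualizing gives the triangle, with $X$ in degrees $1$ and $0$.

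In both cases the exact sequence and the weight formula follow from \eqref{eq:koszul}.
\end{proof}

For a representation $G$ of dimension $\gamma$, let
\[
\mu(G)=\dim_G\rep_\gamma-\dim\GL_\gamma,
\]
where $\dim_G$ is the local dimension of the variety of representations at $G$. Note that $\mu(G^*)=\mu(G)$. The next lemma holds over any finite-dimensional algebra.

\begin{lemma}\label{L:persist}
Let $Z$ be a three-term complex over a finite-dimensional algebra, and let $\mc C$ be the scheme of complexes with the same terms. Let $G=H(Z)/K$ be the only quotient of $H(Z)$ of dimension $\gamma$. Assume that $H^2(Z,G)=H^2(Z,K)=0$. Then the following are equivalent:
\begin{enumerate}
\item $H(Z')$ has a quotient of dimension $\gamma$ for all $Z'\in\mc C$ near $Z$;
\item $\mu(G)=-[Z](\gamma)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The differential of $(d_1,d_2)\mapsto d_1d_2$ has cokernel $H^2(Z,H(Z))=0$. So $\mc C$ is smooth at $Z$, of dimension
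\begin{equation}\label{eq:dimC}
\hom(Z_1,Z_0)+\hom(Z_2,Z_1)-\hom(Z_2,Z_0).
\end{equation}
Let $\mc Q$ be the Grassmannian of quotients of $Z_0$ of dimension $\gamma$, with universal kernel $\Omega$. Its local dimension at $G$ is $\mu(G)+\hom(Z_0,G)$.

Let $\mc I\subseteq\mc C\times\mc Q$ be the scheme on which $d_1$ lands in $\Omega$. It is cut out of the vector bundle $\Hom(Z_1,\Omega)\oplus\Hom(Z_2,Z_1)$ over $\mc Q$ by the equation $d_1d_2=0$ in $\Hom(Z_2,\Omega)$. At our point the differential of this equation along the fibre has cokernel $H^2(Z,K)=0$. So $\mc I\to\mc Q$ is smooth there, and its relative dimension is \eqref{eq:dimC} with $\Omega$ in place of $Z_0$. It follows that
\[
\dim_{(Z,G)}\mc I-\dim_Z\mc C=\mu(G)+[Z](\gamma).
\]
The projection $\mc I\to\mc C$ is proper and has a single point over $Z$. Hence it is finite over a neighbourhood of $Z$, and it is surjective over such a neighbourhood exactly when the two dimensions agree.
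\end{proof}

\subsection{General Truncations}
For the rest of this section $\ep$ is bounded and $\theta=\ep^\pm$.

\begin{definition}
A {\em $\theta$-truncation} is a three-term complex $Z$ such that $H(Z^\vee)$ is finite-dimensional, $H(Z)\in\mc T_\theta$ and $F(Z)\in\mc F_\theta$. It is {\em general} if $\mu(F(Z))=-[Z](F(Z))$.
\end{definition}

By Lemma \ref{L:triangle}, every presentation $X$ has a $\theta$-truncation with $F(Z)=F_\theta(\coker X)$. Conversely, every $\theta$-truncation is related in this way to a presentation.

We explain what is meant by truncations {\em near} a given one $Z$. Put $c=\dim F(Z)$. Choose $L$ so that $L-c$ exceeds the dimensions of the representations under discussion, including all quotients of $Z_0$ with $\ep\geq0$ and $F(Z)$ itself. Consider the scheme of complexes over $J/\m^L$ with the same terms as $Z$. It is smooth at $Z$, by \eqref{eq:H2} and the first step of the preceding proof. Let $\mc C$ be a small smooth irreducible neighbourhood of $Z$. By semicontinuity and properness, every $Z'\in\mc C$ satisfies
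\[
\dv F(Z')\leq\dv F(Z),\qquad F(Z')\in\mc F_\theta,\qquad H(Z')\in\mc T_\theta.
\]

Lift the differentials of $Z'$ arbitrarily to maps $d_1',d_2'$ over $J$. By Nakayama's lemma $\m^c$ kills $\coker (d_2')^\vee$. Since $d_1'd_2'$ has entries in $\m^L$, it equals $hd_2'$ for some $h$ with entries in $\m^{L-c}$. Then $(d_1'-h,d_2')$ is a complex over $J$. The correction changes neither $F(Z')$ nor the complexes $\Hom(Z',G)$ with $\dim G\leq L-c$. In particular the result is a $\theta$-truncation. We use it in place of $Z'$ without further comment.

\begin{proposition}\label{P:general}
Let $Z$ be a $\theta$-truncation. Put $v=\dv F(Z)$ and $\delta=[Z]-vB$. The following are equivalent:
\begin{enumerate}
\item $Z$ is general;
\item $v=v_\theta(\delta)$;
\item $\dv F(Z')=v$ for all $Z'$ near $Z$.
\end{enumerate}
In particular, the general truncations are dense near every truncation.
\end{proposition}
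\begin{proof}
Let $X$ be a presentation related to $Z$. It has weight $\delta$, and $F=F(Z)$ is the only quotient of $\coker X$ of dimension $v$. Lemma \ref{L:persist} for $X$, together with Remark \ref{r:between}, shows that (2) is equivalent to $\mu(F)=-\delta(v)$.

Next apply Lemma \ref{L:persist} to $Z^\vee$, with $G=F^*$ and $K=0$. This is allowed because $\Hom_J(H(Z),F)=0$. It shows that (3) is equivalent to $\mu(F)=-[Z](v)$. Finally $[Z](v)=\delta(v)$, since $B$ is skew-symmetric.
\end{proof}

\subsection{Recovering the Weight}
The next proposition is an analogue for presentations of the valuative independence of theta functions \cite{CMMM}. The use of a top Chern class to produce quotients follows an idea of Crawley-Boevey \cite{CB}.

\begin{proposition}\label{P:injective}
The map $m_\theta:\mb Z^{Q_0}\to\mb Z^{Q_0}$ is injective.
\end{proposition}
\begin{proof}
We claim that for every bounded $\ep$,
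\[
m_{\ep^+}(\delta)=m_{\ep^+}(\delta')\quad\text{implies}\quad w_\ep(\delta)=w_\ep(\delta'),
\]
and hence implies $m_{\ep^-}(\delta)=m_{\ep^-}(\delta')$. By Remark \ref{r:line}, an equality $m_\theta(\delta)=m_\theta(\delta')$ then persists along $\ep-t\one$ as $t$ increases. For $t\gg0$ it reads $\delta=\delta'$.

To prove the claim, let $Z$ and $Z'$ be the $\ep^+$-truncations of general presentations of weights $\delta$ and $\delta'$. They have a common weight $m$. Put $Y=Z^\vee$, $Y'=(Z')^\vee$ and $w=w_\ep(\delta)$. All quotients of $H(Y)=F(Z)^*$ have $\ep\geq0$. The largest one with $\ep=0$ is $G=W_\ep(F(Z))^*$, and it is the only quotient of dimension $w$.

We first compute $\mu(G)$. The duals of $G$ and of $\ker(H(Y)\to G)$ lie in $\mc F_{\ep^+}$, so $Y$ satisfies the hypotheses of Lemma \ref{L:persist}. By Proposition \ref{P:general}, every truncation $Z''$ near $Z$ has $\dv F(Z'')=v_{\ep^+}(\delta)$ and is related to a presentation of weight $\delta$. By Remark \ref{r:between}, $F(Z'')$ has a quotient of dimension $v_{\ep^-}(\delta)$. So $F(Z'')^*$ has a quotient of dimension $w$, and Lemma \ref{L:persist} gives
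\begin{equation}\label{eq:muG}
\mu(G)=-m(w).
\end{equation}

After adding contractible summands we may assume that $Y_0=Y_0'=:P$. Consider the pairs $(U,\pi)$, where $U$ is a left representation of dimension $w$ and $\pi\in\Hom(P,U)$, subject to two conditions:
\begin{enumerate}
\item[(a)] every subrepresentation of $U$ has $\ep\leq0$;
\item[(b)] no proper subrepresentation with $\ep=0$ contains $\pi(P)$.
\end{enumerate}
These pairs are representations of a one-point extension of a finite-dimensional algebra, with dimension one at the new vertex. Take an integral weight that has the same signs as $\ep-s\one$, for small $s>0$, on all dimension vectors at most $w$. Extend it to the new vertex so that it vanishes on the pair. Then (a) and (b) express both stability and semistability. By \cite[Propositions 4.3 and 5.3]{K}, the pairs have a projective fine moduli space $\mc M$, with universal representation $\mc U$.

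By (a), $U^*\in\mc F_{\ep^+}$, and so $H^2(Y,U)=H^2(Y',U)=0$. Therefore
\[
\mc E=\ker\big(\Hom(Y_1,\mc U)\to\Hom(Y_2,\mc U)\big)
\]
is a vector bundle on $\mc M$, with the section $\pi d_1$. Define $\mc E'$ and its section in the same way from $Y'$. As $Y_0=Y'_0$ and $[Y]=[Y']$, the two bundles have the same class in $K^0(\mc M)$.

At a zero of the first section, $\pi(P)$ is a quotient of $H(Y)$ and so has $\ep\geq0$. Conditions (a) and (b) force $\pi(P)=U$. Thus the only zero is the quotient $G$. By \eqref{eq:muG}, the local dimension of $\mc M$ at this point is
\[
\mu(G)+\hom(P,G)=[P](w)-m(w)=\rank\mc E.
\]
Choose an irreducible component of this dimension through the point. The section has exactly one zero on it, so the top Chern class of $\mc E$ has positive degree on that component \cite[Proposition 14.1]{Fu}. The same holds for $\mc E'$, whose section must therefore vanish somewhere. This gives a quotient of $H(Y')$ of dimension $w$, whence $w_\ep(\delta)\leq w_\ep(\delta')$. The claim follows by symmetry.
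\end{proof}

\section{Comparing a Weight with Its Multiples}\label{S:compare}

Throughout this section we fix an integer $n\geq1$ and a rigid representation $N$ of coweight $\nu$. We write $h(\delta)=\hom(\delta,N)$, and call
\[
\mc D(N)=\{\delta\in\mb Z^{Q_0}\mid h(\delta)>f_N(\delta)\}
\]
the {\em defect set} of $N$.

\subsection{An Injection of the Weight Lattice}
Let $\ep<\nu$ and $\theta=\ep^\pm$. We put
\[
\mc B_\theta=\{\delta\mid v_\theta(n\delta)\neq n\,v_\theta(\delta)\}.
\]

\begin{lemma}\label{L:Phi}
For each $\delta$ there is a unique $r\in\mb Z_{\geq0}^{Q_0}$ such that $\Phi_\theta(\delta):=\delta+rB$ satisfies
\begin{equation}\label{eq:Phi}
v_\theta(n\Phi_\theta(\delta))=n(v_\theta(\delta)-r).
\end{equation}
Moreover:
\begin{enumerate}
\item $m_\theta(n\Phi_\theta(\delta))=n\,m_\theta(\delta)$, and $\Phi_\theta$ is injective;
\item $r\neq0$ if and only if $\delta\in\mc B_\theta$;
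\item $\frac1n h(n\Phi_\theta(\delta))+\nu(r)\leq h(\delta)$;
\item if $\theta=\ep^-$, then $w_\ep(n\Phi_\theta(\delta))\leq n\,w_\ep(\delta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Z$ be the $\theta$-truncation of a general presentation of weight $\delta$. Then $nZ$ is a $\theta$-truncation. Choose a general truncation $\widetilde Z$ near it.

We show that $\dv F(\widetilde Z)$ is divisible by $n$, by the division algebra argument behind the regularity lemma of \cite{IQS}. Let $\mb D$ be a central division algebra of degree $n$ over $\mb K=k((x))((y))$, for instance the symbol algebra $(x,y)_n$. Consider the $\mb K$-scheme of complexes over $(J/\m^L)\otimes\mb D$ with the same terms as $Z\otimes\mb D$. Over $\overline{\mb K}$, Morita equivalence identifies it with the scheme of complexes with the same terms as $nZ$, and identifies $Z\otimes\mb D$ with $nZ$. So $Z\otimes\mb D$ is a smooth $\mb K$-point. Since $\mb K$ is a complete valued field, the $\mb K$-points are Zariski dense in its component. At such a point each vertex space of $\coker d_2^\vee$ is a $\mb D$-vector space, so its $\mb K$-dimension is divisible by $n^2$. Morita equivalence divides dimensions by $n$, and the divisibility follows.

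We may thus write $\dv F(\widetilde Z)=n(v_\theta(\delta)-r)$ with $r\in\mb Z_{\geq0}^{Q_0}$. A presentation $\widetilde X$ related to $\widetilde Z$ has weight $n(\delta+rB)$, so Proposition \ref{P:general} gives \eqref{eq:Phi}. Equation \eqref{eq:Phi} implies the equation in (1). By Proposition \ref{P:injective} the latter determines $\Phi_\theta(\delta)$, and then \eqref{eq:Phi} determines $r$. The same proposition shows that $\Phi_\theta$ is injective. Statement (2) follows from the uniqueness of $r$.

For (3), observe that $\nu$ is nonnegative on every subrepresentation of a member of $\mc F_\theta$. So if $M$ is an extension of $F\in\mc F_\theta$ by a submodule $H$, then $\fc_M(\nu)=\nu(F)+\fc_H(\nu)$. Using \eqref{eq:rigidhom} and semicontinuity we obtain
\begin{align*}
h(n\Phi_\theta(\delta))&\leq\hom(\coker\widetilde X,N)=n\,\nu(v_\theta(\delta)-r)+\hom(H(\widetilde Z),N)\\
&\leq n\,\nu(v_\theta(\delta)-r)+n\hom(H(Z),N)=n\,h(\delta)-n\,\nu(r).
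\end{align*}

For (4), Remark \ref{r:between} shows that $H(\widetilde Z)$ has a quotient of dimension $w_\ep(n\Phi_\theta(\delta))$. As $\widetilde Z$ is near $nZ$, so does $nH(Z)$. This quotient has $\ep=0$, so it is a quotient of $nW_\ep(H(Z))$, which has dimension $n\,w_\ep(\delta)$.
\end{proof}

\begin{lemma}\label{L:finite}
If $\mc D(N)$ is finite, then $\mc B_\theta$ is finite. The map $\Phi_\theta$ permutes $\mc B_\theta$ and fixes all other weights.
\end{lemma}
\begin{proof}
By Lemma \ref{L:Phi}, $\Phi_\theta$ fixes the complement of $\mc B_\theta$ pointwise. Being injective, it maps $\mc B_\theta$ into itself. Consider the function
\[
g(\delta)=h(\delta)-\fc_\delta(\ep),
\]
which is nonnegative by \eqref{eq:rigidhom}. Let $\delta\in\mc B_\theta$, and suppose that $\eta=\Phi_\theta(\delta)$ is not in $\mc D(N)$. Then
\[
h(\eta)=f_N(\eta)\leq\tfrac1nh(n\eta)\leq h(\delta)-\nu(r).
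\]
Taking the direct sum of $n$ presentations of weight $\eta$, and using \eqref{eq:Phi}, we also have
\[
\fc_\eta(\ep)\geq\tfrac1n\fc_{n\eta}(\ep)=\fc_\delta(\ep)-\ep(r).
\]
Hence $g(\eta)\leq g(\delta)-(\nu-\ep)(r)$. Since $r\neq0$, the decrease is at least the smallest coordinate of $\nu-\ep$, which is positive.

It follows that every forward orbit in $\mc B_\theta$ enters $\mc D(N)$ infinitely often. As $\mc D(N)$ is finite and $\Phi_\theta$ is injective, every such orbit is a cycle through a point of $\mc D(N)$. There are only finitely many of these cycles.
\end{proof}

\subsection{Crossing a Wall}
The permutations $\Phi_\theta$ give no information at a wall whose normal vector lies in the kernel of $B$. We treat those walls directly.

\begin{lemma}\label{L:central}
Let $\ep$ be bounded. Suppose that all dimension vectors on which $\ep$ vanishes are multiples of a vector $\beta\geq0$ with $\beta B=0$. Then $w_\ep(n\delta)=n\,w_\ep(\delta)$ for all $\delta$.
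\end{lemma}
\begin{proof}
Let $Z$ be an $\ep^-$-truncation related to a presentation of weight $\delta$, and put $W=W_\ep(H(Z))$. For $G\in\mc W_\ep$ we have $H^0(Z,G)=\Hom_J(W,G)$, and $H^2(Z,G)=0$ by \eqref{eq:H2}. Since $\beta B=0$, we also have $[Z](G)=\delta(G)$. Therefore
\begin{equation}\label{eq:euler}
\hom(W,G)-\dim H^1(Z,G)=\delta(G).
\end{equation}
For the presentation $0\to J$ the right side is $\dim G$. So every simple object of $\mc W_\ep$ is a quotient of $W_\ep(J)$, and there are only finitely many simple objects $A_1,\dots,A_s$.

Now take the truncation of a general presentation of weight $\delta$. All nearby truncations have $\dv W=w_\ep(\delta)$, by Proposition \ref{P:general}, Remark \ref{r:between} and semicontinuity. Among them choose $Z$ so that each map $\Hom(d_1,A_j)$ has locally constant rank at $Z$. We claim that
\begin{equation}\label{eq:dichotomy}
H^0(Z,A_j)\neq0\quad\text{implies}\quad H^1(Z,A_j)=0.
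\end{equation}
A nonzero map $\pi:H(Z)\to A_j$ factors through $W$, so it is onto. By \eqref{eq:kernel} and \eqref{eq:H2}, its kernel $K$ has $H^2(Z,K)=0$. Hence $H^1(Z,H(Z))\to H^1(Z,A_j)$ is onto. Every class in the source is represented by a map $\dot d_1:Z_1\to Z_0$ such that $\dot d_1d_2+d_1\dot d_2=0$ for some $\dot d_2$. In other words, it is represented by a tangent vector to $\mc C$. As $\mc C$ is smooth and the rank is locally constant, the derivative of $\Hom(d_1,A_j)$ carries the kernel into the image. Thus $\pi\dot d_1$ is a coboundary, which proves \eqref{eq:dichotomy}.

If $\delta(\beta)\leq0$, then \eqref{eq:euler} and \eqref{eq:dichotomy} give $\Hom_J(W,A_j)=0$ for all $j$, so $W=0$. If $\delta(\beta)>0$, they give $H^1(Z,A_j)=0$ for all $j$, so $\Hom_J(W,-)$ is exact on $\mc W_\ep$. Then $W$ is the projective cover of $\bigoplus_j\delta(A_j)A_j$ in $\mc W_\ep$. In both cases, replacing $\delta$ by $n\delta$ replaces $W$ by $nW$.
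\end{proof}

\begin{proposition}\label{P:homog}
Suppose that $\mc D(N)$ is finite. Then $\fc_{n\delta}(\ep)=n\,\fc_\delta(\ep)$ for all $\delta$ and all rational $\ep\leq\nu$.
\end{proposition}
\begin{proof}
Choose $\lambda>0$ with coordinates linearly independent over $\mb Q$. Put $\ep_t=\ep-t\lambda$ for $t>0$, so that $\ep_t<\nu$. If $\ep_t$ vanishes on two nonzero dimension vectors $\alpha$ and $\beta$, then $\ep(\alpha),\ep(\beta)>0$ and $\lambda(\ep(\beta)\alpha-\ep(\alpha)\beta)=0$. So $\alpha$ and $\beta$ are proportional.

Fix $t$, and abbreviate the subscripts $\ep_t^\pm$ to $\pm$ and $w_{\ep_t}$ to $w$. We show that
\begin{equation}\label{eq:cross}
\mc B_+\subseteq\mc B_-.
\end{equation}
This is clear if $\ep_t$ vanishes on no nonzero dimension vector. Otherwise let $\beta$ be one on which it vanishes. If $\beta B=0$, then \eqref{eq:cross} follows from Lemma \ref{L:central}.

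Assume that $\beta B\neq0$. By Lemma \ref{L:finite}, the set $\mc B=\mc B_+\cup\mc B_-$ is finite and is permuted by both $\Phi_+$ and $\Phi_-$. Summing Lemma \ref{L:Phi}(1) over $\mc B$ gives
\[
\sum_{\delta\in\mc B}m_\pm(n\delta)=n\sum_{\delta\in\mc B}m_\pm(\delta).
\]
We subtract these two equalities and reindex by $\Phi_-$ to get
\[
\Big(\sum_{\delta\in\mc B}\big(n\,w(\delta)-w(n\Phi_-(\delta))\big)\Big)B=0.
\]
By Lemma \ref{L:Phi}(4), each summand is a nonnegative multiple of $\beta$. Since $\beta B\neq0$, every summand vanishes. If $\delta\in\mc B\setminus\mc B_-$, then $\Phi_-(\delta)=\delta$, so $w(n\delta)=n\,w(\delta)$ and $\delta\notin\mc B_+$. This proves \eqref{eq:cross}.

Finally fix $\delta$ and $t_0>0$. The weights $\delta$ and $n\delta$ have finitely many break points in $[t_0,\infty)$, and both extremal quotients vanish for $t\gg0$. Crossing these points one at a time, using Remark \ref{r:line} and \eqref{eq:cross}, we obtain $\fc_{n\delta}(\ep_{t_0})=n\,\fc_\delta(\ep_{t_0})$. As $t_0$ decreases to zero, the two sides increase to $\fc_{n\delta}(\ep)$ and $n\,\fc_\delta(\ep)$.
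\end{proof}

\begin{corollary}\label{C:empty}
The defect set of a rigid representation is either empty or infinite.
\end{corollary}
\begin{proof}
If it is finite, then Proposition \ref{P:homog} with $\ep=\nu$ and \eqref{eq:rigidhom} give $h(n\delta)=n\,h(\delta)$ for all $n$. Theorem \ref{T:Fei} now gives $h=f_N$.
\end{proof}

\section{Schofield's Formula for Rigid Representations}\label{S:rigid}

\subsection{Local Quivers with Potentials}
The next lemma is a form of the familiar local description of a $3$-Calabi--Yau category \cite{KS,T}. We include a direct argument for the form we need.

\begin{lemma}\label{L:local}
Let $A_1,\dots,A_s$ be representations with $\End_J(A_i)=k$ and $\Hom_J(A_i,A_j)=0$ for $i\neq j$. The category of representations filtered by the $A_j$ is equivalent to the category of representations of a QP with $s$ vertices, the $A_j$ corresponding to the simple representations.
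\end{lemma}
\begin{proof}
First ignore the relations, and consider all nilpotent representations of $Q$ filtered by the $A_j$. They form an exact abelian subcategory that is closed under extensions and has the $A_j$ as its simple objects \cite{R}. It is hereditary, with finite-dimensional extension spaces. By \cite{Ga}, there is a $k$-linear equivalence $\Psi$ from the nilpotent representations of its Ext-quiver $Q'$ to this category.

Each functor $V\mapsto\Psi(V)_u$ is exact, so it is given by tensoring with a finitely generated projective $\widehat{kQ'}$-module. Thus $\Psi(V)_u=\bigoplus_jV_j\otimes(A_j)_u$, and the arrows of $Q$ act by fixed matrices over $\widehat{kQ'}$. The constant terms of these matrices define the nilpotent representations $A_j$. Hence substituting the matrices into $\mc S$ and taking the trace gives a well-defined formal sum $\mc S'$ of cycles in $Q'$, with no constant term.

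View a self-extension of a nilpotent representation $G$ of $Q$ as a representation $G+\varepsilon\xi$ over $k[\varepsilon]/(\varepsilon^2)$. The trace of $\mc S$ on it is
\[
\varepsilon\sum_a\operatorname{tr}\big(\xi_a\,\partial_a\mc S(G)\big).
\]
So $G$ satisfies the Jacobian relations exactly when this trace vanishes on all its self-extensions. The same is true for $(Q',\mc S')$. The functor $\Psi$ matches self-extensions and, by construction, matches the two traces. Therefore $\Psi(V)$ satisfies the relations of $\mc S$ if and only if $V$ satisfies those of $\mc S'$. Taking $V$ simple shows that $\mc S'$ has no term of length one.
\end{proof}

\subsection{Reduction along a Ray}
Let $N$ be a representation and $\rho\in\mb Z^{Q_0}$. Let $N_1\subseteq N_2$ be the smallest and the largest subrepresentation of $N$ on which $\rho$ attains the value $f_N(\rho)$. Then $N'=N_2/N_1$ lies in $\mc W_{-\rho}$. Let $A_1,\dots,A_s$ be its distinct simple factors in that category. Lemma \ref{L:local} gives a Jacobian algebra $J'$, over which $N'$ corresponds to a representation $V$. For a weight $\delta$ we put $\delta'=(\delta(A_j))_j\in\mb Z^s$.

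\begin{lemma}\label{L:localrigid}
If $N$ is rigid, then so is $V$.
\end{lemma}
\begin{proof}
We work with $M=N^*$, for which $W:=W_\rho(M)$ is the dual of $N'$. It suffices to show that $\Ext^1(W,G)=0$ whenever $G\in\mc W_\rho$ is a quotient of some $hW$.

Let $X$ be the minimal presentation of $M$, so that $H^1(X,M)=0$. Put $F=F_{\rho^-}(M)$ and $K=\ker(M\to F)$, and let $Z$ be given by Lemma \ref{L:triangle}. By \eqref{eq:CY}, for each representation $U$ there is an exact sequence
\[
\Hom(K,U)\to\Ext^1(F,U)\to H^1(X,U)\to H^1(Z,U)\to\Ext^1(U,F)^*\to0.
\]
Take $U=F$. As $\Hom(K,F)=0$ and $H^1(X,F)=0$, we get first $\Ext^1(F,F)=0$ and then $H^1(Z,F)=0$. Since $\Ext^1(K,-)$ embeds in $H^1(Z,-)$, it follows that $\Ext^1(K,F)=0$.

Taking $U=K$ now shows that $H^1(X,K)\to H^1(Z,K)$ is onto. The map $H^1(Z,K)\to H^1(Z,M)$ is injective, because $H^0(Z,F)=0$. Their composite factors through $H^1(X,M)=0$. Hence $H^1(Z,K)=0$.

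By \eqref{eq:kernel} and \eqref{eq:H2}, $H^2(Z,-)$ vanishes on the kernel of $hK\to G$. So $H^1(Z,G)=0$, and thus $\Ext^1(K,G)=0$. The kernel of $K\to W$ lies in $\mc T_{\rho^+}$ and has no nonzero map to $G$. Therefore $\Ext^1(W,G)$ embeds in $\Ext^1(K,G)=0$.
\end{proof}

\begin{lemma}\label{L:ray}
If $\hom_{J'}(\delta',V)=f_V(\delta')$, then $\hom(\delta+t\rho,N)=f_N(\delta+t\rho)$ for some integer $t>0$.
\end{lemma}
\begin{proof}
We show that for $\eta=\delta+t\rho$, with $t$ sufficiently large and divisible,
\begin{equation}\label{eq:three}
\e(\eta,N_1)=0,\qquad\hom(\eta,N/N_2)=0,\qquad\hom(\eta,N')\leq\hom_{J'}(\delta',V).
\end{equation}
This suffices. Indeed, $\rho$ vanishes on the subobjects of $N'$ in $\mc W_{-\rho}$, so $f_V(\delta')\leq f_{N'}(\eta)$. Then \eqref{eq:three} gives
\[
\hom(\eta,N)\leq\eta(N_1)+f_{N'}(\eta)\leq f_N(\eta).
\]

Put $d=\dim N$. The weight $\rho$ is positive on the nonzero quotients of $N_1$, so $d\rho-\one$ is nonnegative on them. By Theorem \ref{T:Fei}, $\e(c(d\rho-\one),N_1)=0$ for sufficiently divisible $c$. For large $c$ the weight $\delta+c\one$ is nonnegative, so it also has $\e=0$. Adding the two weights gives the first equality, with $t=cd$. The second follows in the same way from the weights $c(d\rho+\one)$ and $\delta-c\one$.

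For the last inequality we may assume $N'\neq0$. By Theorem \ref{T:Fei}, there is a presentation $\sigma:P_-\to P_+$, of weight $c_0\rho$ for some $c_0>0$, such that $\Hom(\sigma,N')$ is bijective. Let $R$ be the algebra of linear operators on $N'$ generated by $J$ and the matrix entries of the inverse bijection. Then $\sigma\otimes_JR$ is invertible.

Every $R$-module lies in $\mc W_{-\rho}$, since $\Hom(\sigma,-)$ is bijective on it. A $J$-linear map of $R$-modules commutes with the inverse of this bijection, so it is $R$-linear. A $J$-submodule with $\rho=0$ is an $R$-submodule, because $\Hom(\sigma,-)$ restricts on it to an injection between spaces of equal dimension. As $N'$ is faithful over $R$, the finite-dimensional $R$-modules are thus exactly the subquotients in $\mc W_{-\rho}$ of the objects $hN'$. So $R$ is Morita equivalent to $J'/\operatorname{ann}V$. Under this equivalence, a presentation of weight $\delta$ tensored with $R$ has weight $\delta'$, as one sees by mapping it to the $A_j$. Write $\delta=[X_0]-[X_1]$. We conclude that there is a map
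\[
\phi:X_1\otimes_JR\to X_0\otimes_JR\quad\text{with}\quad\dim\ker\Hom_R(\phi,N')=\hom_{J'}(\delta',V).
\]

It remains to linearize $\phi$, as in the theory of universal localization \cite[Chapter 7]{Co}. Consider the maps between induced projectives of the form $p-q\,\zeta^{-1}q'$, where $p,q,q'$ and $\zeta:lP_-\to lP_+$ are defined over $J$, and $\zeta$ becomes invertible over $R$. They include $\sigma^{-1}$ and all maps defined over $J$. They are closed under sums and compositions, by using block diagonal and block triangular $\zeta$ respectively. Hence $\phi$ has this form. By adding copies of $\sigma$ to $\zeta$, we may take for $l$ any sufficiently large integer. The presentation
\[
\begin{pmatrix}p&q\\q'&\zeta\end{pmatrix}:X_1\oplus lP_-\to X_0\oplus lP_+
\]
has weight $\delta+lc_0\rho$, and over $R$ it is isomorphic to $\phi\oplus\zeta$. This proves the last inequality in \eqref{eq:three}.
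\end{proof}

\begin{theorem}\label{T:rigid}
Let $N$ be a rigid representation of any QP. Then $\hom(\delta,N)=f_N(\delta)$ for all $\delta$.
\end{theorem}
\begin{proof}
We use induction on $\dim N$, for all QPs at once. The case $N=0$ is trivial. Restricting the QP to the support of $N$ changes neither side of the formula and preserves rigidity. So we may assume that $N$ is nonzero at every vertex. By Corollary \ref{C:empty}, it suffices to show that $\mc D(N)$ is finite.

Suppose that it is infinite. Cover $\mb R^{Q_0}$ by finitely many rational simplicial cones on which $f_N$ is linear. By Theorem \ref{T:Fei}, each cone has integral generators $\rho_i\notin\mc D(N)$. Its lattice points have the form $\delta+\sum t_i\rho_i$, where $\delta$ runs over a finite subset of the cone and $t_i\in\mb Z_{\geq0}$. By subadditivity, $\hom(-,N)-f_N$ is nonincreasing in each $t_i$. Hence there are $\delta$ and a generator $\rho\neq0$ such that
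\begin{equation}\label{eq:ray}
\delta+t\rho\in\mc D(N)\quad\text{for all integers }t\geq0.
\end{equation}

Form $V$ from $N$ and $\rho$ as above. Its dimension is the length of $N'$ in $\mc W_{-\rho}$. This could equal $\dim N$ only if $N'=N$ and all the $A_j$ were one-dimensional, which would force $\rho=0$. So $\dim V<\dim N$. By Lemma \ref{L:localrigid} and induction, the theorem holds for $V$. Now Lemma \ref{L:ray} contradicts \eqref{eq:ray}.
\end{proof}

\section{The Duality Pairing}\label{S:main}

\subsection{The Main Results}
In this subsection $J$ is finite-dimensional. Let $\dv(\delta)$ be the dimension vector of a general representation of weight $\delta$.

\begin{theorem}\label{T:homog}
For all weights $\delta,\epc$ and all $n\geq1$ we have
\[
\fc_{n\delta}=n\,\fc_\delta,\qquad f_{n\epc}=n\,f_\epc,\qquad\dv(n\delta)=n\,\dv(\delta),\qquad\mathsf N(n\delta)=n\,\mathsf N(\delta).
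\]
\end{theorem}
\begin{proof}
Given a rational vector $\ep$, choose $\nu\in\mb Z_{\geq0}^{Q_0}$ with $\nu\geq\ep$. The injective representation of coweight $\nu$ is rigid, and its defect set is empty by Theorem \ref{T:rigid}. Proposition \ref{P:homog} gives $\fc_{n\delta}(\ep)=n\,\fc_\delta(\ep)$. The second equality is the first one for the opposite QP.

The function $\fc_\delta$ is the support function of the convex hull of $D(\delta)$. The largest point of this polytope is $\dv(\delta)$, and $\mathsf N(\delta)$ is its image under $\alpha\mapsto\dv(\delta)-\alpha$. The last two equalities follow.
\end{proof}

\begin{theorem}\label{T:duality}
For all weights $\delta$ and $\epc$ we have $f_\epc(\delta)=\fc_\delta(\epc)$. For sufficiently divisible $c$, this number equals $\frac1c\hom(c\delta,\epc)$ and $\frac1c\hom(\delta,c\epc)$.
\end{theorem}
\begin{proof}
Let $N$ be the kernel of an injective presentation of weight $\epc$. For any quotient $G$ of a representation $M$ we have $\hom(M,N)\geq\hom(G,N)\geq\epc(G)$. Thus $\hom(c\delta,\epc)\geq\fc_{c\delta}(\epc)$. Now take $N$ general and $c$ sufficiently divisible. Theorems \ref{T:homog} and \ref{T:Fei} give
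\[
c\,\fc_\delta(\epc)=\fc_{c\delta}(\epc)\leq\hom(c\delta,\epc)\leq\hom(c\delta,N)=c\,f_\epc(\delta).
\]
The same argument for the opposite QP gives $c\,f_\epc(\delta)\leq\hom(\delta,c\epc)\leq c\,\fc_\delta(\epc)$.
\end{proof}

By \cite[Section 6]{Ft}, the duality pairing conjecture for generic bases therefore holds for every quiver that admits a nondegenerate Jacobi-finite potential.

\begin{corollary}\label{C:saturation}
Suppose that $\e(\delta,\delta)=0$ or $\check\e(\epc,\epc)=0$. Then
\[
f_\epc(\delta)=\hom(\delta,\epc)=\fc_\delta(\epc),
\]
and $\hom(a\delta,b\epc)=ab\hom(\delta,\epc)$ for all $a,b\geq1$. In particular the pair $(\delta,\epc)$ has the saturation property.
\end{corollary}
\begin{proof}
By symmetry we may assume that $\e(\delta,\delta)=0$. A general presentation of weight $c\delta$ is then a direct sum of $c$ presentations of weight $\delta$ \cite[Theorem 4.4]{DF}. So $\hom(c\delta,\epc)=c\hom(\delta,\epc)$, and Theorem \ref{T:duality} gives the first assertion. The second follows from
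\[
ab\,f_\epc(\delta)=f_{b\epc}(a\delta)\leq\hom(a\delta,b\epc)\leq ab\hom(\delta,\epc).\qedhere
\]
\end{proof}

The covariance of tropical $F$-polynomials under the Auslander--Reiten translation is studied in \cite{Fs}. Theorem \ref{T:rigid} gives an explicit formula for the action of this translation on general weights.

\begin{corollary}
Let $I_u$ be the indecomposable injective representations. Then $\dv(\delta)=(f_{I_u}(\delta))_u$ for all $\delta$. The coweight of a general representation of weight $\delta$ is
\[
\check\delta=\delta+(f_{I_u}(\delta))_u\,B,
\]
so $\tau^{-1}:\delta\mapsto-\check\delta$ is a homogeneous piecewise linear map.
\end{corollary}
\begin{proof}
We have $\hom(M,I_u)=\dim M_u$, so the first formula is Theorem \ref{T:rigid} for $N=I_u$. For the relation $\check\delta=\delta+\dv(\delta)B$, see \cite[Section 3.2]{Fr}.
\end{proof}

\subsection{Two Examples}

\begin{example}
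Jacobi-finiteness cannot be dropped from Theorem \ref{T:homog}. Let $Q$ be the oriented $3$-cycle with three arrows $x,y,z$ on each side, and let $\mc S$ be the alternating cubic potential. Then $P_1\cong k[[x,y,z]]$, with degree $i$ placed at the vertex $1+i$ modulo $3$. Let $\delta=(1,-2,0)$. Modulo $\m^3$, a presentation $2P_2\to P_1$ is a pair of linear forms, so $(1,1,1)\in D(\delta)$. For $2\times2$ matrices $S$ and $T$, the presentation $(x-zS,\ y-zT)$ has weight $2\delta$. Its cokernel vanishes in degrees at least two when $ST-TS$ is invertible. So for $\ep=(0,0,1)$ we have $\fc_{2\delta}(\ep)=0<\fc_\delta(\ep)$.
\end{example}

\begin{example}
It was conjectured in \cite[Section 5.3]{Fr} that every pair of weights can be mutated to a pair with $\hom=0$ or $\e=0$, which would also imply \eqref{eq:duality}. As stated, this fails. Let $Q$ be the disjoint union of two $3$-arrow Kronecker quivers. On either copy the weight $\alpha=(1,-2)$ has $\e(\alpha,\alpha)=1$. Take $\delta=(\alpha,\alpha)$ and $\eta=(\alpha,\tau\alpha)$. Mutations commute with $\tau$ and preserve $\e(\alpha,\alpha)$ \cite[Sections 2.2 and 3.2]{Fr}. So every mutated pair has the form $(\alpha_1,\alpha_2)$, $(\alpha_1,\tau\alpha_2)$ with $\e(\alpha_i,\alpha_i)=1$. The first component contributes $1$ to $\e$. The second contributes $\hom(\alpha_2,\tau\alpha_2)=\e(\alpha_2,\alpha_2)=1$ to $\hom$.
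\end{example}

\begin{thebibliography}{CMMM}

\bibitem[AI]{AI} S. Asai, O. Iyama, \textit{Semistable torsion classes and canonical decompositions in Grothendieck groups}, Proc. Lond. Math. Soc. 129 (2024).

\bibitem[AS]{AS} M. Auslander, S. O. Smal\o, \textit{Almost split sequences in subcategories}, J. Algebra 69 (1981), 426--454.

\bibitem[BKT]{BKT} P. Baumann, J. Kamnitzer, P. Tingley, \textit{Affine Mirkovi\'c--Vilonen polytopes}, Publ. Math. IH\'ES 120 (2014), 113--205.

\bibitem[BS]{BS} G. Bobi\'nski, J. Schr\"oer, \textit{On the additivity of projective presentations of maximal rank}, arXiv:2605.13029.

\bibitem[Bo]{Bo} R. Bocklandt, \textit{Graded Calabi Yau algebras of dimension 3}, J. Pure Appl. Algebra 212 (2008), 14--32.

\bibitem[CFM]{CFM} P. Cao, R. Fujita, K. Murakami, \textit{Partial $F$-invariants and cluster categorifications}, arXiv:2609.08781.

\bibitem[CMMM]{CMMM} M.-W. Cheung, T. Magee, T. Mandel, G. Muller, \textit{Valuative independence and cluster theta reciprocity}, arXiv:2505.09585.

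\bibitem[Co]{Co} P. M. Cohn, \textit{Free Ideal Rings and Localization in General Rings}, Cambridge University Press, 2006.

\bibitem[CB]{CB} W. Crawley-Boevey, \textit{Subrepresentations of general representations of quivers}, Bull. London Math. Soc. 28 (1996), 363--366.

\bibitem[DF]{DF} H. Derksen, J. Fei, \textit{General presentations of algebras}, Adv. Math. 278 (2015), 210--237.

\bibitem[DW]{DW} H. Derksen, J. Weyman, \textit{Semi-invariants of quivers and saturation for Littlewood--Richardson coefficients}, J. Amer. Math. Soc. 13 (2000), 467--479.

\bibitem[DWZ]{DWZ} H. Derksen, J. Weyman, A. Zelevinsky, \textit{Quivers with potentials and their representations I: Mutations}, Selecta Math. 14 (2008), 59--119.

\bibitem[F1]{Ft} J. Fei, \textit{Tropical $F$-polynomials and general presentations}, J. Lond. Math. Soc. 107 (2023); arXiv:1911.10513.

\bibitem[F2]{Fr} J. Fei, \textit{On the general ranks of QP representations}, arXiv:2303.10591.

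\bibitem[F3]{Fs} J. Fei, \textit{Syzygy transformations of cluster characters and geometric twists}, arXiv:2609.10090.

\bibitem[FG]{FG} V. Fock, A. Goncharov, \textit{Cluster ensembles, quantization and the dilogarithm}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009), 865--930.

\bibitem[Fu]{Fu} W. Fulton, \textit{Intersection Theory}, second edition, Springer, 1998.

\bibitem[Ga]{Ga} P. Gabriel, \textit{Indecomposable representations II}, Symposia Mathematica XI, Academic Press, 1973, 81--104.

\bibitem[Gi]{G} V. Ginzburg, \textit{Calabi--Yau algebras}, arXiv:math/0612139.

\bibitem[IOTW]{IOTW} K. Igusa, K. Orr, G. Todorov, J. Weyman, \textit{Cluster complexes via semi-invariants}, Compos. Math. 145 (2009), 1001--1034.

\bibitem[IQS]{IQS} G. Ivanyos, Y. Qiao, K. V. Subrahmanyam, \textit{Non-commutative Edmonds' problem and matrix semi-invariants}, Comput. Complexity 26 (2017), 717--763.

\bibitem[K]{K} A. D. King, \textit{Moduli of representations of finite dimensional algebras}, Quart. J. Math. Oxford 45 (1994), 515--530.

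\bibitem[KS]{KS} M. Kontsevich, Y. Soibelman, \textit{Stability structures, motivic Donaldson--Thomas invariants and cluster transformations}, arXiv:0811.2435.

\bibitem[P]{P} P.-G. Plamondon, \textit{Generic bases for cluster algebras from the cluster category}, Int. Math. Res. Not. (2013), 2368--2420.

\bibitem[R]{R} C. M. Ringel, \textit{Representations of $K$-species and bimodules}, J. Algebra 41 (1976), 269--302.

\bibitem[S]{S} A. Schofield, \textit{General representations of quivers}, Proc. London Math. Soc. 65 (1992), 46--64.

\bibitem[T]{T} Y. Toda, \textit{Moduli stacks of semistable sheaves and representations of Ext-quivers}, Geom. Topol. 22 (2018), 3083--3144.

\end{thebibliography}

\end{document}
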